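\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\GP}{\mathbf{GP}}
\newcommand{\HGP}{\mathbf{HGP}}
\newcommand{\Ups}{\boldsymbol{\Upsilon}}
\newcommand{\opi}{\vec{\boldsymbol{\pi}}}
\newcommand{\otau}{\vec{\boldsymbol{\tau}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}

\title{The kernel of the chromatic quasisymmetric function\\ on generalized permutahedra}
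\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Penaguiao proved that all linear relations among chromatic symmetric functions of graphs follow from isomorphism and a four-term modular relation. He also gave generators, with an unbounded number of terms, for the kernel of the chromatic quasisymmetric function on hypergraphic polytopes, and left open the kernel on generalized permutahedra.

We determine that kernel over the integers. In non-commuting variables it is spanned by homothety relations and two families of four-term relations: the graph relation with an arbitrary Minkowski summand, and inclusion--exclusion for two overlapping coordinate half-spaces. No family can be omitted, and three terms do not suffice. In commuting variables only the isomorphism relations have to be added. The main step is a description of the kernel of the Brion map.

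We also show that relations with at most four terms span the kernel on hypergraphic polytopes, on extended generalized permutahedra and, with real colorings, on arbitrary convex polytopes.
\end{abstract}

\section{Introduction}

\subsection*{Chromatic function on graphs}

A \emph{coloring} $f:[n]\to\{1,2,\dots\}$ determines a monomial $x_f=x_{f(1)}\cdots x_{f(n)}$ in commuting variables and a monomial $\mathbf a_f=\mathbf a_{f(1)}\cdots\mathbf a_{f(n)}$ in non-commuting variables. Summing these over the proper colorings of a graph on $[n]$ gives Stanley's chromatic symmetric function $\Psi_{\mathbf G}$ \cite{Sta95} and its non-commutative lift $\Ups_{\mathbf G}$, due to Gebhard and Sagan \cite{GS01}. If $jk$ is an edge of $G$ and $i$ is a third vertex, both maps vanish on
\begin{equation}\label{eq:graph}
G-(G\cup\{ij\})-(G\cup\{ik\})+(G\cup\{ij,ik\}).
\end{equation}
This is the \emph{modular relation} of Guay-Paquet \cite{Gua13} and of Orellana and Scott \cite{OS14}. Penaguiao \cite[Theorems 1 and 2]{Pen20} showed that these relations span $\ker\Ups_{\mathbf G}$, and that together with isomorphisms they span $\ker\Psi_{\mathbf G}$.

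Kernel problems of this kind have also been solved for posets by F\'eray \cite{Fer15}, for the Tutte symmetric function by Crew and Spirkl \cite{CrS22}, and recently for matroids by Penaguiao and Rehberg \cite{PR26a,PR26b}.

\subsection*{Generalized permutahedra}

Fix $n\ge1$. A \emph{generalized permutahedron} is a non-empty polytope in $\R^n$ each of whose edges is parallel to some $e_i-e_j$. The simplices $\s_J=\conv\{e_j: j\in J\}$, for $\emptyset\ne J\subseteq[n]$, are examples. A coloring $f$ is \emph{$\q$-generic} if $\sum_i f(i)x_i$ attains its minimum on $\q$ at exactly one point. Let $\GP_n$ be the free abelian group with one basis element $[\q]$ for each generalized permutahedron, put $[\emptyset]=0$, and define linear maps on $\GP_n$ by
\[
\Psi_{\GP}(\q)=\sum_{f\ \q\text{-generic}}x_f,\qquad
\Ups_{\GP}(\q)=\sum_{f\ \q\text{-generic}}\mathbf a_f .
\]
These are the \emph{chromatic quasisymmetric function} \cite{BJR09,Gru17} and its non-commutative lift. They restrict to the invariants of graphs and of matroids, see \cite{AA23}.

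For this reason Penaguiao singled out the kernel on generalized permutahedra as the central case. He computed the image of $\Ups_{\GP}$ and posed the kernel as an open problem \cite[Section 1]{Pen20}. To our knowledge it has remained open. The answer for matroids rests on the valuative relations of \cite{DF10}, and these fail for $\Ups_{\GP}$: cutting a segment at its midpoint would force a segment and a point to have the same image.

We solve the problem with three families of relations, in which $\q$ is arbitrary.
\begin{itemize}
\item The \emph{homothety relations} are $[\q]-[k\q+t]$, for a positive integer $k$ and $t\in\R^n$.
\item The \emph{cut relations} are, for $i\in[n]$ and real numbers $a<b$,
\[
[\q]-[\q\cap\{x_i\le b\}]-[\q\cap\{x_i\ge a\}]+[\q\cap\{a\le x_i\le b\}].
\]
The inequality $a<b$ is strict, so the two half-spaces overlap.
\item The \emph{triangle relations} are, for distinct $i,j,k\in[n]$,
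\[
[\q+\s_{jk}]-[\q+\s_{jk}+\s_{ij}]-[\q+\s_{jk}+\s_{ik}]+[\q+\s_{jk}+\s_{ij}+\s_{ik}].
\]
Sums inside brackets are Minkowski sums. For graph zonotopes this is \eqref{eq:graph}.
\end{itemize}
Every non-empty polytope that occurs here is a generalized permutahedron (Lemma \ref{lm:closed}).

\begin{thm}[Kernel of $\Ups_{\GP}$]\label{thm:main}
The homothety, cut and triangle relations span $\ker\Ups_{\GP}$ over $\Z$.
\end{thm}

An \emph{isomorphism relation} is a difference $[\q]-[\sigma\q]$, where $\sigma$ permutes the coordinates.

\begin{thm}[Kernel of $\Psi_{\GP}$]\label{thm:comm}
The homothety, cut, triangle and isomorphism relations span $\ker\Psi_{\GP}$ over $\Z$.
\end{thm}

Theorem \ref{thm:main} is sharp for every $n\ge3$: relations with at most three terms do not span the kernel, and each of the three families is needed (Proposition \ref{prop:sharp}). The four-term generators can also all be chosen of the same shape as \eqref{eq:graph} (Corollary \ref{cor:modular}).

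The proof passes through a finer invariant. Let $T_v\q$ be the tangent cone of a polytope $\q$ at a vertex $v$, with its apex moved to the origin, and set
\[
\beta(\q)=\sum_{v\text{ vertex of }\q}[T_v\q]
\]
in the free abelian group on cones. On generalized permutahedra the cones correspond to posets, and $\beta$ is the \emph{Brion map} studied in \cite{CoS23}; see also \cite{AS23}. Expanding the chromatic function over the vertices goes back to \cite{BJR09}.

For a family $\cQ$ of non-empty polytopes in $\R^n$, write $\Z\cQ$ for the free abelian group on $\cQ$. Call $\cQ$ \emph{admissible} if it is closed under the maps $\q\mapsto k\q+t$ above and under non-empty intersections with half-spaces $\{x_i\le b\}$ and $\{x_i\ge a\}$.

\begin{thm}[Kernel of the Brion map]\label{thm:brion}
If $\cQ$ is admissible, the homothety and cut relations span the kernel of $\beta$ on $\Z\cQ$.
\end{thm}

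A related decomposition into local contributions, for real functionals that extend to measures, is due to Weil \cite{Wei15}.

\subsection*{Hypergraphic polytopes}

A \emph{hypergraphic polytope} is a sum $\q=\sum_J a_J\s_J$ with all $a_J\ge0$. We write $\F(\q)=\{J: a_J>0\}$, and $\HGP_n\subseteq\GP_n$ for the span of these polytopes. Generators of the kernels on $\HGP_n$ are given in \cite[Theorems 3, 4 and 30]{Pen20}. They include alternating sums over all subfamilies of a family $\mathcal B$ of subsets of $[n]$. The spanning argument there takes $\mathcal B$ to be the complement of $\F(\q)$, so it uses relations whose length is doubly exponential in $n$. Four terms turn out to be enough. This needs its own proof, because hypergraphic polytopes are not closed under cuts.

\begin{thm}[Kernels of $\Ups_{\HGP}$ and $\Psi_{\HGP}$]\label{thm:hyper}
The kernel of $\Ups_{\HGP}$ is spanned over $\Z$ by the following relations, where $\q,\q'$ are hypergraphic and $A,B\subseteq[n]$ are non-empty:
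\begin{enumerate}
\item[(i)] $[\q]-[\q']$, whenever $\F(\q)=\F(\q')$;
\item[(ii)] $[\q]-[\q+\s_A]$, whenever each two-element subset of $A$ lies in some $J\in\F(\q)$ with $J\subseteq A$;
\item[(iii)] $[\q]-[\q+\s_A]-[\q+\s_B]+[\q+\s_A+\s_B]$, whenever $\F(\q)$ contains $A\cup B$, or contains both $A\cap B$ and the symmetric difference $A\triangle B$.
\end{enumerate}
Together with the isomorphism relations, they span $\ker\Psi_{\HGP}$.
\end{thm}

\subsection*{Larger families of polyhedra}

Let $\fr_{ij}=\R_{\ge0}(e_j-e_i)$ for $i\ne j$. The \emph{extended generalized permutahedra} of \cite{AA23} are the sums of a generalized permutahedron and any number of these rays. They include the cones of posets. We write $\GP_n^+$ for the free abelian group on them, and define $\Ups_{\GP^+}$ by the same formula as before.

\begin{thm}[Kernel of $\Ups_{\GP^+}$]\label{thm:ext}
Take the relations of Theorem \ref{thm:main} and the relations $[\s_{ij}]-[\fr_{ij}]-[\fr_{ji}]$. The relations obtained from these by adding one extended generalized permutahedron to every term span $\ker\Ups_{\GP^+}$ over $\Z$.
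\end{thm}

The restriction on edge directions can be dropped as well. For a polyhedron $\q$, let $\cG(\q)\subseteq\R^n$ be the set of all $\q$-generic functions $f:[n]\to\R$.

\begin{thm}[Arbitrary polytopes]\label{thm:all}
On the free abelian group on all non-empty polytopes in $\R^n$, consider the map sending $[\q]$ to the indicator function of $\cG(\q)$. Its kernel is spanned by the homothety relations, the cut relations, and the relations
\[
[\q+\fc]-[\q+\fc+\fa]-[\q+\fc+\fb]+[\q+\fc+\fa+\fb],
\]
where $\fa,\fb,\fc$ are the three sides of a triangle.
\end{thm}

All spans of relations are taken over $\Z$. Extending scalars gives the same statements over any field of characteristic zero, which is the setting of \cite{Pen20}.

Section \ref{sec:prelim} collects the tools. Section \ref{sec:gp} contains the proofs of Theorems \ref{thm:main}--\ref{thm:brion} and of sharpness. Theorem \ref{thm:hyper} is proved in Section \ref{sec:hyper}, and Theorems \ref{thm:ext} and \ref{thm:all} in Section \ref{sec:larger}.

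\section{Preliminaries}\label{sec:prelim}

\subsection{The Minkowski product}

We regard $f:[n]\to\R$ as the linear function $x\mapsto\sum_if(i)x_i$, and write $\q_f$ for the set of its minimizers on a polyhedron $\q$. From $(\p+\q)_f=\p_f+\q_f$ we get
\begin{equation}\label{eq:generic}
\cG(\p+\q)=\cG(\p)\cap\cG(\q).
\end{equation}
If a family of polyhedra contains $\{0\}$ and is closed under Minkowski sums, then its free abelian group is a commutative ring, with $[\p][\q]=[\p+\q]$ and $1=[\{0\}]$. This is the only product we use; it is not the product of the Hopf algebra $\GP$.

For a non-empty convex set $C\subseteq\R^n$, define a linear map $\phi_C$ by
\[
\phi_C(\q)=\begin{cases}1&\text{if }C\subseteq\cG(\q),\\0&\text{otherwise.}\end{cases}
\]
By \eqref{eq:generic} it is a ring morphism. We write $\phi_f$ for $\phi_{\{f\}}$. Then $\Ups(X)=\sum_f\phi_f(X)\,\mathbf a_f$, so $\ker\Ups$ is an ideal.

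\subsection{Tangent cones}

For a polyhedron $\q$ and a point $p$, let $T_p\q=\R_{\ge0}(\q-p)$ if $p\in\q$, and $T_p\q=\emptyset$ otherwise. In both cases $\q$ coincides with $p+T_p\q$ near $p$. The \emph{lineality space} of a cone $K$ is $K\cap(-K)$, and $K$ is \emph{pointed} if this space is $\{0\}$. For $p\in\q$, the cone $T_p\q$ is pointed exactly when $p$ is a vertex. If $K$ is a polyhedral cone and $u\in K$, then $T_uK=K+\R u$.

A pointed polyhedral cone $K$ is determined by the non-empty open convex set
\[
K^\circ=\{f: f(u)>0\text{ for all }u\in K\setminus\{0\}\}.
\]
For a polytope $\q$ with a vertex $v$, we have $\q_f=\{v\}$ if and only if $f\in(T_v\q)^\circ$, that is, if and only if $f$ is positive on the edge vectors leaving $v$. So $\cG(\q)$ is the disjoint union of the open sets $(T_v\q)^\circ$. A convex set is connected, and hence lies in $\cG(\q)$ only if it lies in one of them.

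\begin{lm}\label{lm:char}
An integer combination $X$ of polytopes satisfies $\beta(X)=0$ if and only if $\phi_C(X)=0$ for every non-empty convex set $C$.
\end{lm}

\begin{proof}
Write $\beta(X)=\sum_Kg_K[K]$. By the preceding paragraph, $\phi_C(X)=\sum_{K^\circ\supseteq C}g_K$, which gives one direction. If $\beta(X)\ne0$, choose $K$ with $K^\circ$ maximal under inclusion subject to $g_K\neq0$. Then $\phi_{K^\circ}(X)=g_K\ne0$.
\end{proof}

In particular $\ker\beta\subseteq\ker\Ups$, and $\ker\beta$ is an ideal in any of our rings of polytopes.

\begin{lm}\label{lm:ideal}
In a ring of polytopes $\Z\cQ$, consider an element $X$ and a finite subset $S$. Suppose that for each non-empty convex set $C$, either $\phi_C(X)=0$ or $\phi_C(t)=1$ for some $t\in S$. Then $X$ lies in the sum of $\ker\beta$ and the ideal generated by $S$.
\end{lm}

\begin{proof}
The element $X\prod_{t\in S}(1-t)$ is congruent to $X$ modulo that ideal. Every $\phi_C$ vanishes on it, so it lies in $\ker\beta$ by Lemma \ref{lm:char}.
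\end{proof}

\subsection{Generalized permutahedra and set compositions}

The next fact is classical in the theory of submodular functions, see \cite{Fuj05}. We include a proof.

\begin{lm}\label{lm:closed}
Generalized permutahedra form an admissible family that is closed under Minkowski sums.
\end{lm}

\begin{proof}
Homotheties preserve edge directions, and each edge of $\p+\q$ is parallel to an edge of $\p$ or of $\q$. An edge of $\q\cap\{x_i\le b\}$ either lies in an edge of $\q$, or is the intersection of the hyperplane $x_i=b$ with a two-dimensional face of $\q$. In the second case, the plane parallel to that face is spanned by two vectors of the form $e_j-e_k$. If one of them has $i$-th coordinate zero, the new edge is parallel to it. Otherwise they are $\pm(e_i-e_j)$ and $\pm(e_i-e_k)$, and the new edge is parallel to $e_j-e_k$. The same argument applies to $\{x_i\ge a\}$.
\end{proof}

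A \emph{set composition} $\opi$ of $[n]$ is an ordered partition into non-empty blocks. The \emph{type} of $f:[n]\to\R$ is the list of its non-empty level sets, by increasing value. We write $f_{\opi}$ for the coloring with value $k$ on the $k$-th block, and $\mathbf M_{\opi}$ for the sum of the $\mathbf a_f$ over the colorings of type $\opi$. For a generalized permutahedron, each $(T_v\q)^\circ$ is defined by inequalities $f(i)<f(j)$, so genericity depends only on the type.

Write $\opi\sim\otau$ if one arises from the other by reordering runs of consecutive singleton blocks. Put $\mathbf N_{[\opi]}=\sum_{\otau\sim\opi}\mathbf M_{\otau}$, and let $\mathbf{SC}_n$ be the integer span of these sums. Let $\F_{\opi}$ be the family of non-empty sets on which $f_{\opi}$ has a unique minimizer, and let $\p^{\opi}=\sum_{J\in\F_{\opi}}\s_J$. We use the following results of Penaguiao.

\begin{prop}[{\cite[Proposition 23, Lemma 27 and its proof, Theorem 35]{Pen20}}]\label{prop:known}
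\leavevmode
\begin{enumerate}
\item[(a)] We have $\F_{\opi}=\F_{\otau}$ if and only if $\opi\sim\otau$.
\item[(b)] We have $\Ups(\p^{\opi})=\sum\mathbf N_{[\otau]}$, summed over the classes $[\otau]$ with $\F_{\otau}\supseteq\F_{\opi}$.
\item[(c)] If $\q$ is a generalized permutahedron and $\opi\sim\otau$, then $f_{\opi}$ is $\q$-generic if and only if $f_{\otau}$ is.
\end{enumerate}
\end{prop}

The expansion in (b) is unitriangular. Hence the elements $\Ups(\p^{\opi})$, one for each class, form a $\Z$-basis of $\mathbf{SC}_n$. By (c), this group is the image of both $\HGP_n$ and $\GP_n$.

\section{Main theorems on generalized permutahedra}\label{sec:gp}

\subsection{The kernel of the Brion map}

Fix an admissible family $\cQ$. For $X=\sum_{\q}c_{\q}[\q]\in\Z\cQ$ and $p\in\R^n$, define the \emph{germ}
\[
\tau_p(X)=\sum_{\q}c_{\q}[T_p\q]
\]
in the free abelian group on polyhedral cones. The same formula defines $\tau_p$ on combinations of cones. Let $\beta_p(X)$ be the part of $\tau_p(X)$ supported on pointed cones, so that $\beta(X)=\sum_p\beta_p(X)$.

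If $\beta(X)=0$, the vertex cones of $X$ cancel, but cones that cancel each other may sit at different points. We first use homotheties to make them cancel point by point. We then show that all germs vanish, and finally cut $X$ into pieces that are zero.

\begin{lm}\label{lm:gather}
Every $X\in\Z\cQ$ is congruent, modulo homothety relations, to an element $Y$ with $\beta_0(Y)=\beta(X)$ and $\beta_p(Y)=0$ for all $p\ne0$.
\end{lm}

For the segment $[0,1]\subseteq\R$, the construction below gives the sum of the segments $[0,1]$ and $[-1,0]$ minus the segment $[-1,1]$. It is modelled on the known identity $\prod_v([\q]-[\{v\}])=0$, with $v$ running over the vertices, in the Minkowski ring of indicator functions. For that ring see \cite{McM89,Law06}.

\begin{proof}
Let $V$ be a finite non-empty set containing the vertices of all polytopes in $X$. For $\emptyset\ne W\subseteq V$, the map $h_W(x)=\sum_{w\in W}(x-w)$ is a homothety of ratio $\#W$. Put
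\[
Y=\sum_{\q}c_{\q}\sum_{\emptyset\ne W\subseteq V}(-1)^{\#W-1}\,[h_W(\q)].
\]
The signs in the inner sum add up to $1$, so $Y$ is congruent to $X$. Homotheties preserve tangent cones, and therefore
\[
\beta_p(Y)=\sum_{\q}c_{\q}\sum_{v\text{ vertex of }\q}[T_v\q]
\sum_{\substack{\emptyset\ne W\subseteq V\\ h_W(v)=p}}(-1)^{\#W-1}.
\]
Adding $v$ to $W$, or removing it, changes the sign and does not change $h_W(v)$. This pairs off all non-empty sets $W$ other than $\{v\}$, and $h_{\{v\}}(v)=0$. So the last sum is $1$ for $p=0$ and $0$ otherwise.
\end{proof}

\begin{lm}\label{lm:germs}
If $\beta_p(X)=0$ for all $p$, then $\tau_p(X)=0$ for all $p$.
\end{lm}

\begin{proof}
For fixed $p$ and all sufficiently small $u$ we have
\begin{equation}\label{eq:near}
\tau_{p+u}(X)=\tau_u(\tau_p(X)).
\end{equation}
Hence the bounded set $Z=\{p:\tau_p(X)\ne0\}$ is closed. Suppose it is non-empty, and choose $p\in Z$ of largest Euclidean norm.

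Among the cones with a non-zero coefficient in $\tau_p(X)$, let $K$ have a lineality space $L$ of least dimension. We have $L\ne\{0\}$ because $\beta_p(X)=0$. Take a small non-zero $u\in L$, so that $T_uK=K$.

Suppose that a cone $K'$ occurring in $\tau_p(X)$ satisfies $T_uK'=K$. Then $K'\subseteq K'+\R u=K$, so the lineality space of $K'$ lies in $L$. It equals $L$ by minimality, and thus $K'=K'+\R u=K$. By \eqref{eq:near}, the coefficient of $[K]$ in $\tau_{p+u}(X)$ is therefore the same as in $\tau_p(X)$. So $p+u\in Z$, and likewise $p-u\in Z$. One of these points has larger norm than $p$, a contradiction.
\end{proof}

\begin{lm}\label{lm:boxes}
An element $X\in\Z\cQ$ lies in the span of the cut relations if and only if $\tau_p(X)=0$ for all $p$.
\end{lm}

\begin{proof}
Consider a cut relation. Since $a<b$, every point $p$ has $p_i<b$ or $p_i>a$. In the first case the condition $x_i\le b$ holds automatically near $p$, and the four germs cancel in pairs. The second case is symmetric.

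Conversely, suppose that all germs of $X$ vanish. For a box $B$, meaning a product of compact intervals of positive length, put $X|_B=\sum_{\q}c_{\q}[\q\cap B]$. Each point $p$ has a neighborhood $U_p$ in which every polytope $\q$ of $X$ coincides with $p+T_p\q$. If $B\subseteq U_p$, then $X|_B$ is the image of $\tau_p(X)$ under the linear map $[K]\mapsto[(p+K)\cap B]$. So $X|_B=0$.

Call $B$ \emph{bad} if $X|_B$ is not in the span of the cut relations. Given a bad box $B$, let $a<b$ divide a longest side, in coordinate $i$ say, into three equal parts. Put $B'=B\cap\{x_i\le b\}$ and $B''=B\cap\{x_i\ge a\}$. Then
\[
X|_B-X|_{B'}-X|_{B''}+X|_{B'\cap B''}
\]
is a combination of cut relations, so one of $B'$, $B''$ and $B'\cap B''$ is bad. Repeating this gives nested bad boxes that shrink to a point $p$. They eventually lie in $U_p$, which is impossible. So no box is bad, and $X=X|_B$ for a large box $B$.
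\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:brion}]
The map $\beta$ vanishes on homothety relations, and on cut relations by Lemma \ref{lm:boxes}. If $\beta(X)=0$, the element $Y$ of Lemma \ref{lm:gather} has $\beta_p(Y)=0$ for every $p$. By Lemmas \ref{lm:germs} and \ref{lm:boxes}, it is a combination of cut relations.
\end{proof}

\subsection{The kernels of the chromatic functions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The triangle relations span the ideal of $\GP_n$ generated by the elements
\[
t_{ijk}=[\s_{jk}]\,(1-[\s_{ij}])\,(1-[\s_{ik}]),\qquad i,j,k\text{ distinct}.
\]
We have $\cG(\s_{ij})=\{f: f(i)\ne f(j)\}$. Since $f(i)=f(j)$ and $f(i)=f(k)$ imply $f(j)=f(k)$, every $\phi_f$ vanishes on $t_{ijk}$. Also $\ker\beta\subseteq\ker\Ups_{\GP}$. So all three families lie in the kernel.

Now let $X\in\ker\Ups_{\GP}$. By Lemma \ref{lm:closed} and Theorem \ref{thm:brion}, it is enough to check the hypothesis of Lemma \ref{lm:ideal} for the set of all $t_{ijk}$. Let $C$ be a non-empty convex set. Write $i\approx j$ if $f(i)=f(j)$ for some $f\in C$, and $i\prec j$ if $f(i)<f(j)$ for all $f\in C$. By convexity, exactly one of $i\approx j$, $i\prec j$ and $j\prec i$ holds. For $i\neq j$, the value $\phi_C(\s_{ij})$ is $0$ if $i\approx j$ and $1$ otherwise.

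If $\approx$ is not transitive, there are distinct $i,j,k$ with $i\approx j$, $i\approx k$ and $j\not\approx k$. Then $\phi_C(t_{ijk})=1$.

Suppose that $\approx$ is transitive. The relation $\prec$ is transitive too. If $i\prec j\approx k$, then $i\approx k$ would give $i\approx j$, and $k\prec i$ would give $k\prec j$; hence $i\prec k$. Similarly $i\approx j\prec k$ implies $i\prec k$. Thus $\prec$ totally orders the classes of $\approx$, and there is a coloring $g$ such that
\[
g(i)<g(j)\iff i\prec j .
\]
A set defined by inequalities $f(i)<f(j)$ therefore contains $C$ if and only if it contains $g$. This applies to each $(T_v\q)^\circ$, so $\phi_C=\phi_g$ on $\GP_n$. Finally, $\phi_g(X)$ is the coefficient of $\mathbf a_g$ in $\Ups_{\GP}(X)$, which is zero.
\end{proof}

Theorem \ref{thm:comm} follows from Theorem \ref{thm:main} and the next lemma.

\begin{lm}\label{lm:comm}
On each of $\GP_n$ and $\HGP_n$, the kernel of $\Psi$ is spanned by the kernel of $\Ups$ and the isomorphism relations.
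\end{lm}

\begin{proof}
Both lie in $\ker\Psi$. Suppose $\Psi(X)=0$, and write $\Ups(X)=\sum c_{[\opi]}\mathbf N_{[\opi]}$. Equivalent set compositions have the same sequence $\alpha$ of block sizes. The classes with a given $\alpha$ form one orbit of the symmetric group, so they have a common size $m_\alpha$. When the variables commute, each corresponding $\mathbf N_{[\opi]}$ becomes $m_\alpha M_\alpha$, where $M_\alpha$ is the monomial quasisymmetric function.

It follows that the $c_{[\opi]}$ sum to zero on each orbit. So $\Ups(X)$ is an integer combination of differences $\mathbf N_{[\opi]}-\mathbf N_{[\sigma\opi]}$. By Proposition \ref{prop:known} we can write $\mathbf N_{[\opi]}=\Ups(Y)$ with $Y\in\HGP_n$, and then the difference is $\Ups(Y-\sigma Y)$. Hence $X$ differs from an element of $\ker\Ups$ by isomorphism relations.
\end{proof}

Call $[\q]-[\q+\fa]-[\q+\fb]+[\q+\fa+\fb]$ a \emph{four-term modular relation} if $\q,\fa,\fb$ are generalized permutahedra with $\cG(\q)\subseteq\cG(\fa)\cup\cG(\fb)$. This is the direct analogue of \eqref{eq:graph}.

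\begin{cor}\label{cor:modular}
The homothety relations and the four-term modular relations span $\ker\Ups_{\GP}$.
\end{cor}

\begin{proof}
Such a relation equals $[\q](1-[\fa])(1-[\fb])$, so every $\phi_f$ vanishes on it. Triangle relations are of this form. It remains to treat a cut relation $x-u-v+y$, where $x=[\q]$, $u=[\q_1]$, $v=[\q_2]$, $y=[\q_1\cap\q_2]$ and $\q=\q_1\cup\q_2$. We may assume $\q_1\cap\q_2\ne\emptyset$, since otherwise the relation is zero.

For a linear function $f$, the minimum on $\q$ is the smaller of the minima on $\q_1$ and $\q_2$. The minimum on $\q_1\cap\q_2$ is the larger one, because every segment from $\q_1$ to $\q_2$ meets $\q_1\cap\q_2$. Hence
\begin{equation}\label{eq:sallee}
\min_{\q}f+\min_{\q_1\cap\q_2}f=\min_{\q_1}f+\min_{\q_2}f .
\end{equation}
As $f$ is arbitrary, this gives Sallee's identity $xy=uv$ \cite{Sal66}. Consequently
\[
x-u-v+y=(x+y-xy)(1-u)(1-v)-(u+v-uv)(1-x)(1-y).
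\]
Every $\phi_f$ vanishes on the cut relation, so $\cG(\q)\cup\cG(\q_1\cap\q_2)=\cG(\q_1)\cup\cG(\q_2)$. The right-hand side is therefore a signed sum of six four-term modular relations.
\end{proof}

\subsection{Sharpness}

\begin{prop}\label{prop:sharp}
Let $n\ge3$.
\begin{enumerate}
\item[(a)] Neither $\ker\Ups_{\GP}$ nor $\ker\Ups_{\HGP}$ is spanned by elements that involve at most three polytopes.
\item[(b)] No two of the three families in Theorem \ref{thm:main} span $\ker\Ups_{\GP}$.
\end{enumerate}
\end{prop}

\begin{proof}
The element $t_{123}$ lies in both kernels. It consists of one segment and three polygons, so $\beta(t_{123})\ne0$.

For (a), we show that $\beta$ vanishes on every $X\in\ker\Ups_{\GP}$ with at most three terms. Generalized permutahedra with the same generic colorings have the same set $\cG$, and so the same image under $\beta$ by Lemma \ref{lm:char}. After merging such terms, we may assume that the polytopes of $X$ have distinct sets of generic colorings and non-zero coefficients. Suppose $X\ne0$. An injective coloring is generic for all of them, so the coefficients sum to zero and there are two or three terms. Some coloring is generic for some but not all of the terms. It splits them into two non-empty groups, each with coefficient sum zero. One group is a single term, a contradiction.

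For (b), the triangle relations are needed because $\beta(t_{123})\ne0$. The linear map $[\q]\mapsto\min_{\q}x_1$ vanishes on cut relations by \eqref{eq:sallee}, and on triangle relations because it is additive under Minkowski sums. It does not vanish on the homothety relation $[\{0\}]-[\{e_1\}]$.

Finally, consider the linear map that sends $[\q]$ to $1$ if $\q$ is a triangle and to $0$ otherwise. It vanishes on homothety relations, and on triangle relations because no triangle has a segment as a Minkowski summand. The cut relation with $\q=\s_{12}+\s_{13}$, $i=1$, $a=\frac12$ and $b=1$ consists of a rhombus, a triangle, a pentagon and a trapezoid. So the map does not vanish on it.
\end{proof}

\section{The chromatic function on hypergraphic polytopes}\label{sec:hyper}

We follow the strategy of \cite{Pen20}, which rewrites a hypergraph in terms of larger ones until only the families $\F_{\opi}$ remain. The new ingredient is a characterization of these families by conditions on at most two missing sets at a time.

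\begin{lm}\label{lm:axioms}
Let $\F$ be a family of non-empty subsets of $[n]$, and let $\cN$ consist of the remaining non-empty subsets. Suppose that:
\begin{enumerate}
\item[(N1)] every $A\in\cN$ has two distinct elements $i,j$ such that all sets $J$ with $\{i,j\}\subseteq J\subseteq A$ belong to $\cN$;
\item[(N2)] if $A,B\in\cN$, then $A\cup B\in\cN$;
\item[(N3)] if $A,B\in\cN$, then $A\cap B$ and $A\triangle B$ are not both in $\F$.
\end{enumerate}
Then $\F=\F_{\opi}$ for some set composition $\opi$.
\end{lm}

\begin{proof}
By (N1), all singletons are in $\F$. Write $i\approx j$ if $i=j$ or $\{i,j\}\in\cN$. If $\{i,j\}\in\cN$ and $A\in\cN$ contains exactly one of $i$ and $j$, then (N3) gives $A\triangle\{i,j\}\in\cN$. So $\cN$ is invariant under the transposition of $i$ and $j$. It follows that $\approx$ is an equivalence relation, and that $\cN$ is invariant under every permutation that preserves each class.

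Call a class \emph{large} if it has at least two elements. For a large class $S$, choose distinct $i,j\in S$ and put
\[
U(S)=\{k\in[n]:\{i,j,k\}\in\cN\}.
\]
This set contains $S$ by (N2). By the invariance of $\cN$, it is a union of classes and does not depend on the choice of $i,j$. We claim that
\begin{equation}\label{eq:witness}
A\in\cN\iff \#(A\cap S)\ge2\text{ and }A\subseteq U(S)\text{ for some large class }S.
\end{equation}
The forward implication follows from (N1). For the converse, choose distinct $i,j\in A\cap S$ and apply (N2) to $A=\bigcup_{k\in A}\{i,j,k\}$.

Let $S,S'$ be distinct large classes. Their union is in $\cN$ by \eqref{eq:witness} and (N2). So \eqref{eq:witness} gives $S'\subseteq U(S)$ or $S\subseteq U(S')$. These cannot both hold. Otherwise, for distinct $i,j\in S$ and distinct $k,l\in S'$, the sets $\{i,j,k\}$ and $\{i,k,l\}$ would lie in $\cN$. Their intersection $\{i,k\}$ and their symmetric difference $\{j,l\}$ lie in $\F$, against (N3).

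Say $S'\subseteq U(S)$. Then $S$ is disjoint from $U(S')$, since the latter is a union of classes. For $m\in U(S')$, the set $S\cup(S'\cup\{m\})$ is in $\cN$ by \eqref{eq:witness} and (N2). Only the classes $S$ and $S'$ meet it in two or more elements, and it is not contained in $U(S')$. So it is contained in $U(S)$. This proves $U(S')\subseteq U(S)\setminus S$.

The large classes can therefore be listed as $S_1,\dots,S_r$ with $U(S_{t+1})\subseteq U(S_t)\setminus S_t$ for all $t$, where we set $U(S_{r+1})=\emptyset$. Build $\opi$ as follows. Start with the elements outside $U(S_1)$, as singleton blocks. Then, for $t=1,\dots,r$, list the block $S_t$, followed by the elements of $U(S_t)\setminus(S_t\cup U(S_{t+1}))$ as singleton blocks. Now $U(S_t)$ is the union of $S_t$ and all later blocks. So \eqref{eq:witness} says that $A\in\cN$ exactly when the first block meeting $A$ meets it in at least two elements. That is, $\F=\F_{\opi}$.
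\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper}]
Say that a coloring $f$ \emph{ties} a set if it has at least two minimizers on that set. By \eqref{eq:generic}, $f$ is $\q$-generic exactly when it ties no member of $\F(\q)$. So the relations (i) lie in the kernel. For (ii), if $i\ne j$ both minimize $f$ on $A$, then $f$ ties every $J$ with $\{i,j\}\subseteq J\subseteq A$. Hence $\q$ and $\q+\s_A$ have the same generic colorings.

Relation (iii) is $[\q](1-[\s_A])(1-[\s_B])$. We must show that a coloring $f$ that ties both $A$ and $B$ is not $\q$-generic. Clearly $f$ ties $A\cup B$. It also ties $A\cap B$ or $A\triangle B$, as follows. If $\min_Af<\min_Bf$, the minimizers on $A$ lie outside $B$, so $f$ ties $A\triangle B$; the opposite inequality is symmetric. If the minima are equal and $f$ does not tie $A\cap B$, then at most one element of $A\cap B$ attains this common value. So both $A\setminus B$ and $B\setminus A$ contain an element attaining it, and $f$ ties $A\triangle B$.

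We turn to spanning. By (i), it suffices to consider the polytopes $\q_{\F}=\sum_{J\in\F}\s_J$. If $\F$ violates (N1), there is a relation (ii) with $\q=\q_{\F}$ and $A\notin\F$. If it violates (N2) or (N3), there is a relation (iii) with $\q=\q_{\F}$ and distinct $A,B\notin\F$. In each case the relation writes $[\q_{\F}]$ as an integer combination of elements $[\q_{\F'}]$ with $\F'\supsetneq\F$.

By downward induction on $\#\F$ and Lemma \ref{lm:axioms}, every $X\in\HGP_n$ is congruent to an integer combination of the distinct polytopes $\p^{\opi}$. Their images under $\Ups$ are linearly independent by Proposition \ref{prop:known}. So this combination is zero when $\Ups(X)=0$. The statement on $\Psi_{\HGP}$ follows from Lemma \ref{lm:comm}.
\end{proof}

\section{The kernel problem on larger families}\label{sec:larger}

\subsection{Extended generalized permutahedra}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
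Put $r_{ij}=[\fr_{ij}]$ and $d_{ij}=1-[\s_{ij}]$. By Theorem \ref{thm:main}, the stated relations span the ideal $I$ of $\GP_n^+$ generated by $\ker\Ups_{\GP}$ and the elements $1-r_{ij}-r_{ji}-d_{ij}$. Since $\cG(\fr_{ij})=\{f: f(i)<f(j)\}$, we have $I\subseteq\ker\Ups_{\GP^+}$.

We compute modulo $I$, where translates are congruent. From $\s_{ij}+\fr_{ij}=e_i+\fr_{ij}$ we get $r_{ij}d_{ij}\equiv0$. Multiplying $1\equiv r_{ij}+r_{ji}+d_{ij}$ by the idempotent $r_{ij}$ then gives $r_{ij}r_{ji}\equiv0$. For distinct $i,j,k$ we also have
\[
r_{ij}r_{jk}=r_{ij}r_{jk}r_{ik},\qquad d_{ij}d_{jk}\equiv d_{ij}d_{jk}d_{ik},
\]
the latter by a triangle relation.

Expand $1\equiv\prod_{i<j}(r_{ij}+r_{ji}+d_{ij})$. A term of the expansion selects, for each pair, one of the alternatives $i\prec j$, $j\prec i$ and $i\approx j$. By the rules above, it is congruent to zero unless $\prec$ and $\approx$ are both transitive. In that case they come from a set composition, as in the proof of Theorem \ref{thm:main}. Thus $1\equiv\sum_{\opi}\varepsilon_{\opi}$, where
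\[
\varepsilon_{\opi}=[K_{\opi}]\,D_{\opi},\qquad
K_{\opi}=\sum_{f_{\opi}(i)<f_{\opi}(j)}\fr_{ij},\qquad
D_{\opi}=\prod_{\substack{i<j\\ f_{\opi}(i)=f_{\opi}(j)}}d_{ij}.
\]
It now suffices to prove that
\begin{equation}\label{eq:eigen}
X\varepsilon_{\opi}\equiv\phi_{f_{\opi}}(X)\,\varepsilon_{\opi}\qquad\text{for all }X\in\GP_n^+,
\end{equation}
since summing over $\opi$ then gives $X\equiv0$ whenever $\Ups_{\GP^+}(X)=0$. As $\phi_{f_{\opi}}$ is a ring morphism, we only need to check \eqref{eq:eigen} on ring generators. For $X=r_{ij}$ it follows from the rules above. Let $X=[\q]$ for a generalized permutahedron $\q$.

If $f_{\opi}$ is $\q$-generic with minimizer $v$, then the edge vectors leaving $v$ lie in $K_{\opi}$. So $\q+K_{\opi}=v+K_{\opi}$, and \eqref{eq:eigen} holds.

Suppose that $f_{\opi}$ is not $\q$-generic. Among the simplices $\s_J$ and their reflections $-\s_J$ in the origin, take all those for which $f_{\opi}$ is generic, and let $\fu$ be their Minkowski sum. By the previous case $\varepsilon_{\opi}\equiv[\fu]\varepsilon_{\opi}$. So it is enough to show that $[\q][\fu]D_{\opi}\in\ker\Ups_{\GP}$.

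Let $f$ be a coloring with $\phi_f([\fu]D_{\opi})\ne0$. Then $f$ is constant on the blocks of $\opi$ and is $\fu$-generic. The segments among the summands of $\fu$ force distinct values on distinct blocks. Let $i\ne j$ share a block. If $k$ lies in an earlier block, the summand $\s_{ijk}$ forces $f(k)<f(i)$. If $k$ lies in a later block, the summand $-\s_{ijk}$ forces $f(k)>f(i)$. So the type of $f$ is equivalent to $\opi$, and $\phi_f(\q)=0$ by Proposition \ref{prop:known}(c).
\end{proof}

\subsection{Arbitrary polytopes}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $I$ be the span of the stated relations. By Theorem \ref{thm:brion}, it is the sum of $\ker\beta$ and the ideal generated by the elements $[\fc](1-[\fa])(1-[\fb])$. So $I$ is an ideal. Every $\phi_f$ vanishes on $I$, because a linear function that is constant on two sides of a triangle is constant on the third.

For $u\ne0$ put $z_u=[\conv\{0,u\}]$. Parallel segments have the same image under $\beta$, so they are congruent modulo $I$. We claim that for every finite set $D$ of non-zero vectors,
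\begin{equation}\label{eq:circuit}
z_u\prod_{w\in D}(1-z_w)\in I\qquad\text{whenever }0\ne u\in\spn D .
\end{equation}
After discarding and rescaling vectors, we may assume that $D=\{w_1,\dots,w_k\}$ is linearly independent and $u=w_1+\dots+w_k$. We use induction on $k$. For $k=1$ the element is a difference of two parallel segments. For $k\ge2$ put $u'=u-w_k$, and multiply the element by $1=z_{u'}+(1-z_{u'})$. The first resulting term lies in $I$ by induction. The second is a multiple of $z_u(1-z_{u'})(1-z_{w_k})$, which lies in $I$ by the triangle with vertices $0,u',u$. This proves \eqref{eq:circuit}.

Now suppose that $\phi_f(X)=0$ for all $f\in\R^n$. Let $E$ be the finite set of edge vectors of the polytopes in $X$, taken with both signs. For a non-empty convex set $C$ put
\[
E_+=\{w\in E: f(w)>0\text{ for all }f\in C\},\quad
E_0=\{w\in E: f(w)=0\text{ for some }f\in C\}.
\]
By convexity, $E$ is the disjoint union of $E_+$, $-E_+$ and $E_0$.

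If $\conv E_+$ and $\spn E_0$ are disjoint, the separation theorem gives a linear function $g$ that is positive on $E_+$ and zero on $E_0$. For $w\in E$ we then have $g(w)>0$ exactly when $w\in E_+$. So for each polytope $\q$ of $X$ and each vertex $v$, the set $(T_v\q)^\circ$ contains $C$ if and only if it contains $g$. Hence $\phi_C(X)=\phi_g(X)=0$.

Otherwise, fix a point $u\in\conv E_+\cap\spn E_0$, depending only on the pair $(E_+,E_0)$. Every $f\in C$ has $f(u)>0$, so $u\ne0$. The element $t=z_u\prod_{w\in E_0}(1-z_w)$ lies in $I$ by \eqref{eq:circuit}, and $\phi_C(t)=1$.

There are finitely many pairs $(E_+,E_0)$, and so finitely many elements $t$. Lemma \ref{lm:ideal} now gives $X\in I$.
\end{proof}

\begin{thebibliography}{McM89}

\bibitem[AA23]{AA23} M.~Aguiar and F.~Ardila. Hopf monoids and generalized permutahedra. \emph{Mem. Amer. Math. Soc.} 289(1437), 2023.

\bibitem[AS23]{AS23} F.~Ardila and M.~Sanchez. Valuations and the Hopf monoid of generalized permutahedra. \emph{Int. Math. Res. Not.}, 2023. arXiv:2010.11178.

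\bibitem[BJR09]{BJR09} L.~J. Billera, N.~Jia and V.~Reiner. A quasisymmetric function for matroids. \emph{European J. Combin.} 30:1727--1757, 2009.

\bibitem[CoS23]{CoS23} A.~Cornejo and M.~Supina. Algebra and combinatorics of the Brion map on generalized permutahedra. arXiv:2310.09900, 2023.

\bibitem[CrS22]{CrS22} L.~Crew and S.~Spirkl. Modular relations of the Tutte symmetric function. \emph{J. Combin. Theory Ser. A} 187:105572, 2022.

\bibitem[DF10]{DF10} H.~Derksen and A.~Fink. Valuative invariants for polymatroids. \emph{Adv. Math.} 225:1840--1892, 2010.

\bibitem[F\'er15]{Fer15} V.~F\'eray. Cyclic inclusion-exclusion. \emph{SIAM J. Discrete Math.} 29:2284--2311, 2015.

\bibitem[Fuj05]{Fuj05} S.~Fujishige. \emph{Submodular Functions and Optimization}. Second edition, Elsevier, 2005.

\bibitem[GS01]{GS01} D.~Gebhard and B.~Sagan. A chromatic symmetric function in noncommuting variables. \emph{J. Algebraic Combin.} 13:227--255, 2001.

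\bibitem[Gru17]{Gru17} V.~Gruji\'c. Quasisymmetric functions for nestohedra. \emph{SIAM J. Discrete Math.} 31:2570--2585, 2017.

\bibitem[Gua13]{Gua13} M.~Guay-Paquet. A modular relation for the chromatic symmetric functions of $(3+1)$-free posets. arXiv:1306.2400, 2013.

\bibitem[Law06]{Law06} J.~Lawrence. Three rings of polyhedral simple functions. \emph{J. Res. Natl. Inst. Stand. Technol.} 111, 2006.

\bibitem[McM89]{McM89} P.~McMullen. The polytope algebra. \emph{Adv. Math.} 78:76--130, 1989.

\bibitem[OS14]{OS14} R.~Orellana and G.~Scott. Graphs with equal chromatic symmetric functions. \emph{Discrete Math.} 320:1--14, 2014.

\bibitem[Pen20]{Pen20} R.~Penaguiao. The kernel of chromatic quasisymmetric functions on graphs and hypergraphic polytopes. \emph{J. Combin. Theory Ser. A} 175:105258, 2020. arXiv:1803.08824.

\bibitem[PR26a]{PR26a} R.~Penaguiao and S.~Rehberg. Chromatic word-quasisymmetric functions of matroids. arXiv:2609.29927, 2026.

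\bibitem[PR26b]{PR26b} R.~Penaguiao and S.~Rehberg. Chromatic word-quasisymmetric functions of matroids II: Linear independence. arXiv:2611.37530, 2026.

\bibitem[Sal66]{Sal66} G.~T. Sallee. A valuation property of Steiner points. \emph{Mathematika} 13:76--82, 1966.

\bibitem[Sta95]{Sta95} R.~P. Stanley. A symmetric function generalization of the chromatic polynomial of a graph. \emph{Adv. Math.} 111:166--194, 1995.

\bibitem[Wei15]{Wei15} W.~Weil. Integral geometry of translation invariant functionals, I: The polytopal case. \emph{Adv. in Appl. Math.} 66:46--79, 2015.

\end{thebibliography}

\end{document}
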